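\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\inte}{int}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\runin}[1]{\vskip 8pt\noindent\emph{#1}}

\begin{document}

\title[The genus bound for non Haken 3-manifolds]{A simpler proof of the
effective genus bound for Heegaard splittings of non Haken 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Colding and Gabai that the genus of
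an irreducible Heegaard splitting of a closed non Haken hyperbolic 3-manifold
has a computable upper bound. Dirichlet's approximation theorem takes the place
of branched surfaces, and no blow up analysis of minimal surfaces is needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

To classify the Heegaard splittings of a closed 3-manifold one first needs to
know how large the genus of an irreducible splitting can be.

For Haken manifolds there need be no bound, by examples of Casson and Gordon
(see \cite{MSS}). Tao Li \cite{Li1}, \cite{Li2} proved that a closed non Haken
manifold has only finitely many irreducible splittings up to isotopy, using
compactness arguments that give no estimate. Colding and Gabai \cite{CG} made
the genus bound effective for hyperbolic manifolds, and with Ketover \cite{CGK}
went on to classify the splittings of these manifolds. Our purpose is to give a
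simpler proof of their bound.

\begin{theorem}[Colding--Gabai]\label{main}
There is an algorithm which, given a closed non Haken hyperbolic 3-manifold
$N$, computes a number $G(N)$ that bounds the genus of every irreducible
Heegaard splitting of $N$.
\end{theorem}

The proof has a geometric half and a combinatorial half. Roughly speaking, a
surface is \emph{$K$-controlled} if, apart from a defect of size $K$, it is
normal in a triangulation with at most $K$ tetrahedra and satisfies a linear
isoperimetric inequality. See Definition \ref{controlled}.

\begin{theorem}\label{geometric}
Let $N$ be a closed orientable hyperbolic 3-manifold. From an upper bound on
its volume and a lower bound on its injectivity radius one can compute $K$ such
that every strongly irreducible Heegaard surface in $N$ is $K$-controlled.
\end{theorem}

\begin{theorem}\label{combinatorial}
In a closed orientable irreducible non Haken 3-manifold, the genus of a
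$K$-controlled strongly irreducible Heegaard surface is bounded by a computable
function of $K$.
\end{theorem}

The idea behind Theorem \ref{combinatorial} is the following. If $S$ has very
large genus, then by Dirichlet's theorem its normal coordinates are within
$\eta n$ of those of $nF$, where $F$ is a closed normal surface, $n$ is large
and $\eta$ is as small as we wish. So $S$ fills a product $F\times I$ with
nearly horizontal sheets. Since the manifold is non Haken, $F$ compresses. We
have no control over which $F$ occurs, but we show that $F$ always compresses
along a curve $c$ whose length is bounded \emph{independently of $F$}. We may
therefore choose $\eta$ after this bound is known. Then $S$ meets the middle of
$c\times I$ in parallel circles or in slow spirals, and in either case $S$ is
weakly reducible.

\runin{Comparison with earlier work.} Like \cite{CG}, we start from the minimal
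surface announced by Pitts and Rubinstein \cite{PR}, whose existence has since
been proved in \cite{KLS}. From \cite{CG} we also take the idea of playing
negative curvature against Plante's polynomial growth \cite{Pl}. We do without
their description of index one surfaces near a catenoidal neck, the
construction and splitting of negatively curved branched surfaces, the sorting
of fundamental solutions by size, and the final induction on monogons.

Our endgame is closest to that of Moriah, Schleimer and Sedgwick \cite{MSS},
who treated Haken sums $H+nF$ with $H$ and $F$ fixed. The weak reduction in
Case 1 of \S\ref{proof}, and the passage to a separating disc, are theirs.
Building discs from spirals and vertical annuli is due to Li \cite{Li2}.
Proposition \ref{short} uses the parallelity bundle (see \cite{La}) and an
outermost arc argument as in \cite{FO}. Lemma \ref{index} adapts Pogorelov's
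area estimate \cite{Po}; compare \cite{Fc}, \cite{CM}. The triangulation in
\S\ref{minimal} comes from Thurston's jiggling \cite{Th}; Lackenby and
Tsvietkova \cite{LT} put stable minimal surfaces in normal position in a
similar way. What appears to be new is the combination of Dirichlet's theorem
with a uniform bound on compressing curves, and the homological treatment of
the spirals.

\vskip 8pt
The quoted results and the definitions are collected in \S\ref{basic}. Theorem
\ref{geometric} is proved in \S\ref{minimal}. Short compressing curves are
found in \S\ref{growth}, and the surface $F$ is constructed in
\S\ref{dirichlet}. Theorems \ref{combinatorial} and \ref{main} are proved in
\S\ref{proof}.

\section{Definitions and known results}\label{basic}

Throughout, $M$ is a closed orientable irreducible non Haken 3-manifold. Thus
$H_2(M;\BZ)=0$ and every closed 2-sided surface in $M$ separates. A closed non
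Haken hyperbolic manifold is such an $M$, since a closed non orientable
3-manifold has positive first Betti number.

Let $S$ be a Heegaard surface with handlebodies $U_1,U_2$. A \emph{meridian} of
$U_k$ is an essential simple closed curve in $S$ that bounds a disc in $U_k$.
We call $S$ \emph{strongly irreducible} if every meridian of $U_1$ meets every
meridian of $U_2$, and \emph{weakly reducible} otherwise. We use the following
results.

\begin{theorem}[\cite{CaGo}]\label{cg}
An irreducible Heegaard splitting of $M$ is strongly irreducible.
\end{theorem}

\begin{lemma}[No nesting, {\cite[Lemma 2.2]{Sc}}]\label{nesting}
Let $S$ be strongly irreducible. If a simple closed curve in $S$ bounds an
embedded disc transverse to $S$, then it bounds a disc in $U_1$ or in $U_2$.
\end{lemma}

\begin{theorem}[\cite{PR}, \cite{KLS}]\label{pr}
A strongly irreducible Heegaard surface in a closed orientable hyperbolic
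3-manifold is isotopic either to a minimal surface of index at most one, or to
the boundary of a tubular neighborhood of a 1-sided minimal surface with a
vertical tube attached. In the second case the double cover of the minimal
surface is stable.
\end{theorem}

\begin{theorem}[\cite{S}, \cite{CM}]\label{schoen}
There is a computable universal constant $C$ with the following property. If
the intrinsic ball of radius $r\le1$ about a point $x$ of a closed immersed
2-sided minimal surface in a hyperbolic 3-manifold is stable, then the second
fundamental form satisfies $|A|(x)\le C/r$.
\end{theorem}

\begin{theorem}[\cite{Ha}; see {\cite[\S4.1]{Mat}}]\label{haken}
Given a triangulated compact orientable 3-manifold and a simplicial subsurface
of its boundary, one can decide whether the subsurface is compressible, and if
so find a compressing disc.
\end{theorem}

All triangulations are simplicial. A normal disc $D$ is a triangle or
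quadrilateral in a tetrahedron, with \emph{sides} in the faces and
\emph{corners} on the edges. Define
\[
e(D)=1-\frac{\#\{\text{sides}\}}{2}
+\sum_{\text{corners}}\frac1{\text{degree of the edge}} .
\]
Let $R$ be a set of normal discs in an embedded surface. We write $|R|$ for
their number, $e(R)$ for the sum of the $e(D)$, and $\partial R$ for the set of
sides that belong to exactly one of them. Gluing the discs along their common
sides gives a compact surface $\bar R$. Its interior cells are counted
correctly by $e$, so
\begin{equation}\label{euler}
|e(R)-\chi(\bar R)|\le|\partial R| .
\end{equation}

\begin{definition}
A set of normal discs in a surface is \emph{$K$-isoperimetric} if each of its
subsets $R$ satisfies
\begin{equation}\label{iso}
|R|/K+e(R)\le K|\partial R| .
\end{equation}
\end{definition}

If $\bar R$ is planar, then $\chi(\bar R)\ge-|\partial R|$, and \eqref{iso}
gives
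\begin{equation}\label{planar}
|R|\le K(K+2)|\partial R| .
\end{equation}

\begin{definition}\label{controlled}
A closed embedded surface $S$ is \emph{$K$-controlled} if the ambient manifold
has a triangulation with at most $K$ tetrahedra, and there is a set $\cG$ of
normal discs, called \emph{good}, each a component of the intersection of $S$
with a tetrahedron, such that
\begin{enumerate}
\item $\cG$ is $K$-isoperimetric;
\item $|\partial\cG|\le K$;
\item in each tetrahedron, $S$ meets at most $K$ components of the complement
of the good discs;
\item $\genus(S)\le K(|\cG|+1)$.
\end{enumerate}
The triangulation may depend on $S$, so this property is invariant under
isotopy.
\end{definition}

\section{Minimal surfaces in normal position}\label{minimal}

Let $\Sigma$ be a closed minimal surface in a hyperbolic 3-manifold $N$. Its
Gauss curvature is $-\kappa$, where $\kappa=1+|A|^2/2$. We write $\cB(x,r)$ for
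intrinsic balls and $C$ for various computable universal constants. For $r$
less than the injectivity radius of $N$ we have the monotonicity inequality
\begin{equation}\label{mono}
\area\cB(x,r)\ge\pi r^2 .
\end{equation}
Indeed, the distance $\rho$ from $x$ in $N$ satisfies
$\Delta_\Sigma\rho^2\ge4$, so the area $a(r)$ of the ball satisfies
$4a(r)\le2ra'(r)$.

\begin{lemma}\label{index}
If $\Sigma$ is 2-sided and has index at most one, then there is $p\in\Sigma$
such that $|A|\le C$ outside $\cB(p,0.1)$ and $\int_{\cB(p,0.4)}\kappa\le C$.
\end{lemma}

\begin{proof}
Let $s$ be the largest number in $(0,0.01]$ such that all intrinsic balls of
radius $s$ are stable. By Theorem \ref{schoen}, $\kappa\le C/s^2$ everywhere.
If $s=0.01$, then any $p$ will do, by area comparison. Otherwise some
$\cB(p,2s)$ is unstable. Its complement is then stable, and Theorem
\ref{schoen} gives the first assertion.

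Let $r$ be the intrinsic distance from $p$, and put
\[
a=\area\cB(p,\tfrac12),\qquad b=\int_{\cB(p,1/2)}(\tfrac12-r)^2\kappa .
\]
In polar coordinates the area element $J\,dr\,d\vartheta$ satisfies
$J''=\kappa J$, so by Taylor's formula
\[
\int_0^uJ\,dr=\frac{u^2}2+\frac12\int_0^u(u-r)^2\kappa J\,dr .
\]
On each ray let $u$ be the smaller of $1/2$ and the distance to the cut locus.
Integrating over $\vartheta$ gives $a\le\pi/4+b/2$.

Let $\psi$ be $0$ for $r\le2s$, $1$ for $r\ge3s$ and linear in between. The
function $\phi=\psi\max(\frac12-r,0)$ satisfies the stability inequality
\[
2\int\kappa\phi^2\le\int\bigl(4\phi^2+|\nabla\phi|^2\bigr).
\]
The ball $\cB(p,3s)$ has area at most $Cs^2$, and on it $\kappa$ and
$|\nabla\phi|^2$ are at most $C/s^2$. Outside it the integrand on the right is
at most $2$. Hence $2b\le2a+C\le b+\pi/2+C$. This bounds $b$, and the second
assertion follows.
\end{proof}

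\begin{proof}[Proof of Theorem \ref{geometric}]
Apply Theorem \ref{pr}. Until Step 4 we assume that the Heegaard surface is a
minimal surface $\Sigma$ of index at most one. Take $p$ from Lemma \ref{index}
and call a point of $\Sigma$ \emph{far} if it lies outside $\cB(p,0.2)$.

\runin{Step 1. The triangulation.} Let $\theta>0$ be a small universal
constant, specified below, and let $\ell>0$ be computably small compared with
$\theta^2$ and the injectivity radius. On a ball $B\subset N$ of radius
$10\ell$ use the coordinates of the Klein model centered at its center. In them
geodesics are straight and the metric is nearly Euclidean.

A \emph{sheet} of $B$ is a component of $\Sigma\cap B$ that contains a far
point. By Lemma \ref{index} a sheet is the intersection of $B$ with a graph in
$\Sigma$ of universal size and universally bounded second derivatives. Two such
graphs passing through $B$ at an angle greater than $\theta/2$ would cross,
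because $\ell\ll\theta^2$. As $\Sigma$ is embedded, all tangent planes to all
sheets of $B$ are within $\theta$ of one plane $\Pi_B$.

Choose a maximal $\ell$-separated set $y_1,y_2,\dots$ in $N$, and let $B_i$ be
the ball of radius $10\ell$ about $y_i$. Choose $v_i$ within $\ell/10$ of
$y_i$, one point at a time, so that every segment $v_iv_j$ with $j<i$ and
length at most $3\ell$ makes an angle greater than $3\theta$ with $\Pi_{B_i}$.
This excludes a universally bounded number of slabs of width $C\theta\ell$, so
it is possible if $\theta$ is small enough. We may also take the $v_i$ to be
generic and off $\Sigma$. Their Delaunay decomposition is then a geodesic
triangulation. Its tetrahedra have diameter less than $3\ell$, and their number
$t$ is bounded in terms of $\ell$ and the volume of $N$.

\runin{Step 2. The good discs.} Let $\Delta$ be a tetrahedron, $v_i$ one of its
vertices, and $\Gamma$ a sheet of $B_i$ that contains a far point of $\Delta$.
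In suitable coordinates $\Gamma$ is the zero set in $B_i$ of a function
$z-u(x,y)$. Each edge of $\Delta$ makes an angle greater than $\theta$ with the
tangent planes of $\Gamma$, so on $\Delta$ this function is strictly monotone
in the direction of each edge. Hence $\Gamma$ meets each edge at most once, and
meets each face transversely without closed curves. It follows that the planar
surface $\Gamma\cap\Delta$ has a single boundary curve and is a normal disc.
These are the good discs. They contain all the far points.

A side of a good disc is a plane section, at an angle greater than $\theta$, of
a surface with $|A|\le C$. So it has curvature at most $C/\theta$. Since
$\ell\ll\theta$, it is nearly straight and has total curvature at most $1$.

We will use the following observation.
\begin{itemize}
\item[$(*)$] Choose points of $\Sigma\cap\Delta$, at most one in each good disc
and at most one in each component of the complement of the good discs. Then the
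intrinsic $\ell$-balls about these points are disjoint.
\end{itemize}
Indeed, for any two of the points there is a sheet that separates them or
contains just one of them. Each ball is a connected subset of $\Sigma\cap B_i$,
so it lies in that sheet or on one side of it.

\runin{Step 3. The four conditions.} A good disc with a side in $\partial\cG$
contains a point of $\cB(p,0.2)$. So does any complementary component that
meets $\Sigma$. By $(*)$, \eqref{mono} and Lemma \ref{index}, a tetrahedron
contains at most $C/\ell^2$ such discs and components. This gives (2) and (3)
of Definition \ref{controlled}. Condition (4) holds because
$-2\pi\chi(\Sigma)=\int\kappa\le C+C|\cG|$.

For (1), let $R\subset\cG$ and take an intrinsic $\ell$-ball about one point of
each disc of $R$. Each ball lies in the union of $R$ or meets a side in
$\partial R$. Consider the balls that come from one tetrahedron. They are
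disjoint by $(*)$, and no side meets two of them, since they lie in different
sheets. Therefore
\[
|R|\le t\area(\bar R)/\pi\ell^2+t|\partial R| .
\]
On the other hand, Gauss--Bonnet and \eqref{euler} give
\[
\area(\bar R)\le\int_{\bar R}\kappa
\le-2\pi\chi(\bar R)+(1+\pi)|\partial R|\le-2\pi e(R)+C|\partial R| .
\]
Together these prove \eqref{iso} for a computable $K$.

\runin{Step 4. The 1-sided case.} Now let $\Sigma$ be 1-sided with stable
double cover. Then $|A|\le C$ everywhere, so Steps 1--3 apply with every point
regarded as far. The boundary of a thin neighborhood of $\Sigma$ is a normal
surface with two discs over each disc of $\Sigma$. To obtain \eqref{iso} for a
set $R$ of its discs, add the inequalities for the sets of discs of $\Sigma$
that $R$ covers at least once and exactly twice. Attach the tube inside one
tetrahedron, and call every disc good except the two that it joins. All four
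conditions hold after enlarging $K$.
\end{proof}

\section{Polynomial growth and short compressions}\label{growth}

In this section $M$ has a triangulation with at most $K$ tetrahedra, and $F$ is
a closed connected 2-sided normal surface whose discs are $K$-isoperimetric.
Applying \eqref{iso} to all of $F$ shows that $F$ has genus at least two.

A quantity is \emph{bounded} if it is at most a computable function of $K$ and
of the bounds on previously chosen objects. In particular the bound does not
depend on the number of discs in $F$. Paths in $F$ avoid the corners, and the
\emph{length} of a path is the number of times it crosses a side. A system of
curves is bounded if its length and its number of components are. A subsurface
is bounded if its boundary is bounded and it meets a bounded number of discs.
The combinatorial types of bounded subsurfaces can be listed. So if a bounded
subsurface contains curves and arcs in a prescribed topological configuration,
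then they can be chosen to be bounded.

The first lemma is Plante's argument in normal coordinates.

\begin{lemma}\label{plante}
At most $14K(2r+1)^{49K^2}$ discs of $F$ can be reached from a given one by
paths of length at most $r$.
\end{lemma}

\begin{proof}
There are at most $7K$ types of normal disc. Number the discs of each type
consecutively. Crossing a side takes the disc numbered $i$ to one numbered
$\pm i+b_j$, where the sign and $b_j$ depend only on the ordered pair $j$ of
types involved. After at most $r$ crossings the number is $\pm i+\sum n_jb_j$,
with integers $|n_j|\le r$. A disc is determined by its type and its number.
\end{proof}

\begin{lemma}\label{handle}
Cut $F$ along a bounded system of disjoint simple closed curves. Let $Z$ be a
component of the result and $\gamma$ a boundary circle of $Z$. Then $\gamma$
lies in a bounded connected subsurface of $Z$ that is either non planar or all
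of $Z$. In particular, if $Z$ is planar, then it is bounded.
\end{lemma}

\begin{proof}
The curves cut the discs of $F$ into pieces, of which a bounded number $u$ are
not whole discs. Let $Z_r$ be a regular neighborhood in $Z$ of the union of the
pieces that can be reached from $\gamma$ by paths in $Z$ of length at most $r$.
Let $R_r$ be the set of whole discs among these pieces, and $v_r=|R_r|$. A side
in $\partial R_r$ belongs to a disc that has been cut or to a disc of
$R_{r+1}\setminus R_r$. So as long as $Z_r$ is planar and is not all of $Z$, we
have $v_r\ge r-u$ and, by \eqref{planar},
\[
v_r\le4K(K+2)(u+v_{r+1}-v_r).
\]
After a bounded number of steps these inequalities force $v_r$ to grow
exponentially at a definite rate. By Lemma \ref{plante} this can last only for
a bounded number of steps.
\end{proof}

\begin{proposition}\label{short}
$F$ has a compressing disc whose boundary has bounded length.
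\end{proposition}

\begin{proof}
Since $M$ is non Haken, $F$ compresses into one of its two sides, say $X$. The
surface $F$ cuts each tetrahedron into \emph{regions}, all but at most six of
which are products between parallel discs.

\runin{Step 1. It suffices to find a compressing disc that meets a bounded
number of regions.} Take a regular neighborhood in $F$ of the normal discs on
the boundary of those regions, and add any complementary components that are
discs. The result $P$ is $\pi_1$-injective in $F$, and is bounded by Lemma
\ref{handle}. Let $X_0$ be a regular neighborhood in $X$ of the union of $P$
and the regions. Then $P$ compresses in $X_0$, and $(X_0,P)$ has a
triangulation of bounded size compatible with the normal discs. Running the
algorithm of Theorem \ref{haken} on all triangulated pairs of that size bounds
the length of some compressing curve for $P$. This curve is essential in $F$.

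\runin{Step 2. An $I$-bundle.} A regular neighborhood of the union of the
product regions in $X$ is an $I$-bundle, which meets $F$ in its horizontal
boundary. Its vertical annuli lie in the non product regions, so their boundary
curves form a bounded system. Let $W$ be the union of the components of this
bundle whose horizontal boundary is non planar. Let $Y$ be the closure of
$X\setminus W$, and let $\cA=W\cap Y$, a union of vertical annuli. By Lemma
\ref{handle} the discarded components are bounded, so $Y$ meets a bounded
number of regions.

Suppose that an annulus of $\cA$ compresses in $X$. Both its boundary curves
then bound discs in $X$, so we are done unless both bound discs in $F$. Such
discs contain no component of $W\cap F$. Hence they form with the annulus a
sphere that bounds a component of $Y$. Replace this component by $D^2\times I$
and add it to $W$. This changes $X$ at most by deleting a closed connected
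summand, which has no effect on which curves in $F$ bound discs. We may thus
assume that $\cA$ is incompressible. The disc that we finally produce will
avoid the replaced components.

\runin{Step 3. The disc.} Choose a compressing disc $E\subset X$ that meets
$\cA$ in as few components as possible. By the usual innermost circle and
outermost arc surgeries, we may take $E\cap\cA$ to consist of fibers. If it is
empty, then $E$ lies in $W$ or $Y$. If not, an outermost arc cuts off from $E$
a \emph{monogon}, that is, a disc in $W$ or $Y$ bounded by a fiber of $\cA$ and
an arc in $F$. Neither kind of disc can lie in $W$, because a null homotopic
loop in the base of $W$ lifts to null homotopic loops in the double cover
$W\cap F$. If $E\subset Y$ we are done by Step 1. So suppose that there is a
monogon in $Y$.

Apply Lemma \ref{handle} to the horizontal boundary of the original $W$ and a
boundary circle of the annulus that the monogon meets. Projecting to the base,
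we get a bounded connected subsurface that contains the circle under this
annulus and has a non planar orientation double cover. It therefore contains a
2-sided non separating simple closed curve $\sigma$. In this subsurface choose
an embedded arc that crosses $\sigma$ once and whose endpoints lie under two
parallel copies of the monogon. The two copies and the vertical rectangle over
the arc form a properly embedded disc that meets a bounded number of regions.
Its boundary crosses a lift of $\sigma$ exactly once, and so is essential in
$F$.
\end{proof}

\section{Approximation by a closed surface}\label{dirichlet}

\begin{proposition}\label{approx}
Given $K$ and a rational $\eta$ with $0<\eta\le1/(4K^2)$, one can compute
$w(K,\eta)$ with the following property. Let $S\subset M$ be $K$-controlled,
with $|\cG|\ge w(K,\eta)$. Then there are an integer $m\ge1/\eta$, a closed
connected 2-sided normal surface $F$, a product neighborhood $V=F\times I$ with
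projection $\pi:V\to F$, and for each normal disc $D$ of $F$ a \emph{height}
function $h_D$ on $\pi^{-1}(D)$, such that
\begin{itemize}
\item[(a)] on each fiber $h_D$ is increasing and takes every value in $[-m,m]$;
\item[(b)] $S\cap\pi^{-1}(D)=h_D^{-1}(\BZ)$, and for integers $|i|\le m$ the
level set $D_i=h_D^{-1}(i)$ is a good disc of the same type as $D$;
\item[(c)] over a common side of $D$ and $D'$, the difference $h_{D'}-h_D$ is a
constant integer of absolute value at most $\eta m$;
\item[(d)] the discs of $F$ are $2K$-isoperimetric.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{stack} is a maximal sequence of parallel good discs with no point of
$S$ between consecutive ones. By Definition \ref{controlled}(3) there are at
most $\nu=K(K+5)$ stacks. Let $x_s$ be the number of discs in the stack $s$.
Let $Q$ be an integer, large in terms of $K$ and $\eta$, and put
$w(K,\eta)=2Q^{\nu+1}$.

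By Dirichlet's theorem on simultaneous approximation there is an integer
$1\le q\le Q^\nu$ such that every $qx_s/|\cG|$ is within $1/Q$ of an integer.
Put $n=|\cG|/(2q)$. Then $n\ge Q$, and there are even integers $f_s$ with
\[
|x_s-nf_s|\le2n/Q .
\]
They are non negative, and they are not all zero since $\sum x_s\ge2n$. Below,
the constants implied by $O(\cdot)$ are computable from $K$.

Fix a face and a type of normal arc in it. By Definition \ref{controlled}(2),
the numbers of good discs with such a side in the two adjacent tetrahedra
differ by at most $K$. The corresponding sums of the $f_s$ therefore differ by
$O(1/Q)$, and so are equal. Thus the matching equations hold, and there is a
closed normal surface $F_1$ with $f_s$ discs for each stack $s$, arranged in
the order of the stacks. Since the $f_s$ are even, $F_1$ bounds a regular
neighborhood of a normal surface, and so is 2-sided. Let $F$ be a component of
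$F_1$, with a transverse orientation.

Put $m=\lfloor n/6\rfloor$. Suppose that the disc $D$ of $F$ is the $j$-th of
the $f_s$ discs assigned to $s$. Let $D_0$ be the disc in position
$\lfloor(j-\frac12)n\rfloor$ of that stack. Let $D_{-2m},\dots,D_{2m}$ be the
\emph{block} of consecutive discs centered at $D_0$, numbered in the direction
of the transverse orientation. For large $Q$ the block fits in the stack.

If a side of $D$ is the $k$-th arc of $F_1$ in its face, counted from the
vertex it cuts off, then the corresponding side of $D_0$ is preceded by
$(k-\frac12)n+O(n/Q)$ sides of good discs. By Definition \ref{controlled}(2)
this is true whichever adjacent tetrahedron we count in. So if $D$ and $D'$
share a side, then the side of $D_0'$ lies within $O(n/Q)$ places of the middle
of the block of $D$. No point of $S$ lies between consecutive discs of a block.
Hence there is an integer $\omega=O(n/Q)$ such that $D_i$ and $D'_{i+\omega}$
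share a side whenever both are defined. Since a block contains only about
$2n/3$ discs, the same count, on faces and on edges, shows that the blocks of
disjoint discs of $F$ span disjoint parts of $M$. Take $Q$ so large that
$m\ge1/\eta$ and every $|\omega|\le\eta m$.

Identify the part of the tetrahedron spanned by the block of $D$ with
$D\times[-2m,2m]$, so that $D_i=D\times\{i\}$, and let $h_D$ be the second
coordinate. Do this first on edges, then on faces, then on tetrahedra, so that
neighboring identifications agree up to the shifts $\omega$. The union of these
pieces fibers over $F$ by intervals. Over a corner of $F$ the various heights
differ by at most $K\eta m\le m/4$. We can therefore trim the union, at heights
of absolute value between $m$ and $2m$, to obtain a product $V=F\times I$.
After a normal isotopy $F$ is its middle level, and (a)--(c) hold.

For (d), let $R$ be a set of discs of $F$ and let
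$\hat R=\{D_i: D\in R,\ |i|\le m\}$. Passing from $R$ to $\hat R$ multiplies
both $|R|$ and $e(R)$ by $2m+1$, while by (c)
\[
|\partial\hat R|\le(2m+1)|\partial R|+4\eta m|R| .
\]
So \eqref{iso} for $\hat R$ gives $|R|/K+e(R)\le K|\partial R|+2K\eta|R|$.
Since $2K\eta\le1/(2K)$, this proves (d).
\end{proof}

By (c) the level sets of the heights fit together to foliate $V$. A
\emph{lift} of a path in $F$ will mean a lift to a leaf of this foliation. A
path of length $L\le1/(2\eta)$ has a lift from any initial height in
$[-m/2,m/2]$. The lift lies in $S$ if that height is an integer, and misses $S$
otherwise. Along it the height changes by an integer of absolute value at most
$L\eta m$, which does not depend on the initial height. This change is zero for
a small loop about a corner, so on loops it defines a homomorphism
\[
\omega:H_1(F)\to\BZ .
\]

\section{Proof of Theorem \ref{main}}\label{proof}

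\begin{proof}[Proof of Theorem \ref{main}]
Manning's algorithm \cite{Man} constructs the hyperbolic structure on $N$, and
so bounds its volume from above and its injectivity radius from below. Compute
$K$ by Theorem \ref{geometric}. By Theorem \ref{cg} every irreducible Heegaard
surface is strongly irreducible, hence $K$-controlled, and Theorem
\ref{combinatorial} bounds its genus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{combinatorial}]
Let $S\subset M$ be a $K$-controlled strongly irreducible Heegaard surface. By
Definition \ref{controlled}(4) it suffices to show that $|\cG|<w(K,\eta)$ for
some $\eta$ computable from $K$. Suppose that $|\cG|\ge w(K,\eta)$, and take
$F$, $V$ and $m$ from Proposition \ref{approx}. The results of \S\ref{growth}
apply to $F$, with $2K$ in place of $K$. In particular $F$ compresses along a
bounded curve $c$. After turning $V$ upside down if necessary, we have a disc
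$E$, transverse to $S$, such that $E\cap V=\partial E$ is the copy of $c$ in
the bottom of $V$.

The bounds of \S\ref{growth} do not depend on $\eta$. Every path that we lift
will be bounded, and every lift will stay at heights of absolute value at most
a bounded multiple of $\eta m$. We fix $\eta$ so small that all these heights
lie in $[-m/2,m/2]$. Thus all the lifts exist.

\runin{Case 1. $\omega(c)=0$.}

Let $c_0\subset S$ be the closed lift of $c$ that starts at height $0$. It
bounds the union of $E$ and the part of $\pi^{-1}(c)$ below it. By Lemma
\ref{nesting} it bounds a disc in a handlebody, say $U_1$. One of the two
neighboring lifts of $c$ in $S$, call it $c'$, cobounds with $c_0$ a vertical
annulus $A\subset U_2$.

We show that $c_0$ is essential in $S$ and is not parallel to $c'$. Otherwise
let $\Omega\subset S$ be a disc bounded by $c_0$ or an annulus bounded by
$c_0\cup c'$, and let $R$ be the set of good discs contained in $\Omega$. A
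side in $\partial R$ lies in $\partial\cG$ or belongs to a disc that meets
$\partial\Omega$. So $|\partial R|$ is bounded, and by \eqref{planar} so is
$|R|$. Now move into $\Omega$ from its boundary, one disc at a time. Every
neighbor of a good disc in $V$ with height in $[-m/2,m/2]$ is again a good disc
in $V$, and each step changes the height by at most $\eta m$. Hence we exhaust
$\Omega$ in a bounded number of steps, and $\Omega\subset V$. If $\Omega$ is a
disc, then it projects to a null homotopy of $c$ in $F$, which is absurd. If it
is an annulus, then the same handlebody lies immediately above $S$ at every
point of $\Omega$. This is false for $c_0$ and $c'$.

Thus $c_0$ is a meridian of $U_1$. Since $U_2$ is a handlebody, $A$ is
compressible or boundary compressible in it. In the first case $c_0$ is also a
meridian of $U_2$. In the second case a band sum of $c_0$ and $c'$ bounds a
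disc in $U_2$. This band sum can be pushed off $c_0$, and it is essential
because $c_0$ is essential and not parallel to $c'$. Either way $S$ is weakly
reducible, a contradiction.

\runin{Case 2. $\omega(c)\ne0$.}

Orient $c$ so that $d=\omega(c)>0$. The curve $c$ does not separate $F$. Cut
$F$ along $c$, and let $Z_1,Z_2$ be the subsurfaces given by Lemma \ref{handle}
for the two boundary circles. If they meet, then some bounded simple closed
curve in $F$ crosses $c$ exactly once. The band sum of two copies of $c$ along
it is a bounded compressing curve, as $F$ has genus at least two. It separates
$F$, so Case 1 applies to it.

We may therefore assume that $Z_1$ and $Z_2$ are disjoint, and hence that both
are non planar. Push $c$ slightly into each $Z_k$, and let $E_1,E_2$ be the
corresponding disjoint parallel copies of $E$. The following claim then
contradicts strong irreducibility.

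\runin{Claim.} For $k=1,2$, every neighborhood of
$E_k\cup\pi^{-1}(\inte Z_k)$ contains a meridian of $U_k$.

\runin{Proof of Claim.} Write $c$ for the copy of $c$ in $Z_k$, and fix a base
point on it. All curves and arcs below are chosen bounded and in $\inte Z_k$.
Choose a once punctured torus $T\subset\inte Z_k$ disjoint from $c$, and a non
separating simple closed curve $\alpha\subset T$.
\begin{itemize}
\item If $\omega(\alpha)=0$, let $\tau=\alpha$, and let $\beta$ be a based loop
that crosses $\tau$ once.
\item If $\omega(\alpha)\ne0$, let $\tau=\partial T$, and let $\beta$ be a
based loop that enters $T$, runs once around $\alpha$ and returns the way it
came.
\end{itemize}
In both cases $\omega(\tau)=0$, so the lifts of $\tau$ are closed. A lift of
$\beta$ meets one of them in the first case and two different ones in the
second, and crosses each of these exactly once.

Orient $\tau$, and number its lifts in $S$ upwards as $\tau_i$. Do this so that
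$\tau_1$ starts at height $0$ or $1$ and the vertical annulus between $\tau_1$
and $\tau_2$ lies in $U_k$. Put
\[
z=\sum_{i=1}^d(-1)^i[\tau_i]\in H_1(S).
\]

First we show that $z\ne0$. Take the lift $\hat\beta$ of $\beta$ for which the
lowest $\tau_i$ that it meets is $\tau_d$, and continue it to a lift
$\lambda\subset S$ of $\beta c\beta^{-1}c^{-1}$. Since $\omega$ vanishes on
commutators, $\lambda$ is closed. Its second and fourth segments miss every
$\tau_i$. Its third segment is $\hat\beta$ reversed and raised by $d$, so it
meets only those $\tau_i$ with $i\ge2d$. Hence $\lambda\cdot z=\pm1$.

Next we construct a disc. Let $a$ be an embedded arc from a point $y\in\tau$ to
the base point, otherwise disjoint from $\tau\cup c$. The lift of $aca^{-1}$
that starts midway between $\tau_0$ and $\tau_1$ misses $S$, and ends midway
between $\tau_d$ and $\tau_{d+1}$. Close it up by a vertical segment $v$ over
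$y$. The resulting curve bounds an embedded disc $E'$, made of $E_k$, the part
of $\pi^{-1}(c)$ below the lift of $c$, and the vertical rectangle between the
two lifts of $a$. This disc is transverse to $S$ and meets $\pi^{-1}(\tau)$
only in $v$. Its boundary meets $S$ in the $d$ points $p_i=v\cap\tau_i$, where
$1\le i\le d$.

The arcs of $E'\cap S$ pair up the $p_i$. As they are disjoint, $d$ is even and
each arc $\zeta$ joins points $p_i,p_j$ with $i$ odd and $j$ even. Boundary
compress the vertical annulus between $\tau_i$ and $\tau_j$ along the subdisc
of $E'$ bounded by $\zeta$ and part of $v$, ignoring their other intersections
with $S$. The result is an embedded disc transverse to $S$. Its boundary
$\gamma_\zeta\subset S$ is the band sum of $\tau_i$ and $\tau_j$ along $\zeta$,
and represents $[\tau_j]-[\tau_i]$. Therefore
\[
z=\sum_\zeta[\gamma_\zeta].
\]

The vertical annuli between $\tau_{2i-1}$ and $\tau_{2i}$ show that $z$
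vanishes in $H_1(U_k)$. Since $H_2(M)=0$, the Mayer--Vietoris map
$H_1(S)\to H_1(U_1)\oplus H_1(U_2)$ is injective, so $z$ does not vanish in the
other handlebody. Hence some $\gamma_\zeta$ bounds no disc in the other
handlebody. This curve is essential in $S$, and by Lemma \ref{nesting} it is a
meridian of $U_k$. It can be taken arbitrarily close to
$E'\cup\pi^{-1}(\tau)$, a compact subset of $E_k\cup\pi^{-1}(\inte Z_k)$. This
proves the Claim.

\vskip 8pt
The compact sets obtained for $k=1$ and $k=2$ are disjoint. So $U_1$ and $U_2$
have disjoint meridians, a contradiction.
\end{proof}

\end{document}
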